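\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\la{\lambda}

\title[Symmetry breaking for the Schr\"odinger-Poisson-Slater problem]{Symmetry breaking for the ground states of the Schr\"odinger-Poisson-Slater problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solutions of least energy of the autonomous Schr\"odinger-Poisson-Slater system in $\R^3$, with power $q$ and small coupling $\la$. We prove that they exist and that they are radial if and only if $q\geq 2$. In particular the symmetry is broken for Slater's exponent $q=5/3$.

For $1<q<2$ the least energy lies between $-e^{C/\la}$ and $-e^{c/\la}$, while the energy of a radial solution is at most polynomial in $1/\la$. The same holds for the sign-changing solutions of least energy.
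\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Schr\"odinger-Poisson-Slater (SPS) system
\begin{equation}\label{SPS}
\left\{\begin{array}{ll}
-\Delta u+u+\la\phi u=|u|^{q-1}u&\mbox{ in }\R^3\\
-\Delta\phi=u^2&\mbox{ in }\R^3\\
\phi(x)\to0&\mbox{ as }|x|\to\infty
\end{array}\right.
\end{equation}
where $\la>0$, $1<q<5$ and $u\in H^1(\R^3)$ is real valued.

In physics $\phi$ describes the Coulomb repulsion between electrons, and the power with $q=\frac53$ is Slater's local substitute for the exchange term of the Hartree-Fock equations \cite{Slater}. Standing waves of frequency $\omega$ solve $-\Delta v+\omega v+\phi v=|v|^{q-1}v$. A scaling turns this equation into \eqref{SPS} with $\la=\omega^{2(2-q)/(q-1)}$, so in Slater's case $\la$ is just the frequency.

Writing $\phi=\phi_u=\frac1{4\pi|x|}*u^2$, the solutions are the critical points of
$$E_\la(u)=\frac12\int(|\nabla u|^2+u^2)+\frac\la4\int\phi_uu^2-\frac1{q+1}\int|u|^{q+1}.$$
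As in \cite{AzzPom}, a \emph{ground state} is a nontrivial solution whose energy equals
$$c_\la:=\inf\{E_\la(u):\ u\neq0\mbox{ solves \eqref{SPS}}\}.$$

For $q\in(2,5)$ a ground state was found by Azzollini and Pomponio \cite{AzzPom}. Whether it is radial is recorded as an open problem by Ianni \cite{Ianni}, who built radial solutions with any given number of nodes for $q\in[3,5)$. The difficulty is that symmetrization increases the Coulomb energy.

The range $q\in(1,2)$, which contains Slater's exponent, was studied by Ruiz \cite{RuizJFA,RuizARMA}. There are no nontrivial solutions for large $\la$. For small $\la$ there are two positive radial ones, one of which minimizes $E_\la$ among radial functions, but $\inf_{H^1}E_\la=-\infty$. The last fact carries no information on $c_\la$, since the functions which make the energy diverge are sums of distant bumps and are not solutions. Nonradial minimizers are known in balls \cite{RuizARMA} and in the presence of variable coefficients \cite{Wu,ChenWu}. See also \cite{BG} for a comparison of the radial and nonradial infima at large prescribed mass. For the autonomous system \eqref{SPS} we have not found in the literature any example of a nonradial ground state, nor a proof that $c_\la$ is finite when $q<2$ and $\la$ is small.

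\medskip

We show that the ground states are \emph{not} radial in the whole range $q\in(1,2)$, when $\la$ is small. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^q$ in the \emph{plane}, and put
\begin{equation}\label{constants}
\beta:=\frac{3-q}{q-1}>1,\qquad \gamma:=\frac{3-q}{2-q},\qquad
\kappa:=\frac{2\pi(q-1)(2-q)^{\beta-1}}{\|Q\|^2_{L^2(\R^2)}}.
\end{equation}
We denote by $P_a$ the orthogonal projection of $L^2(\R^3)$ onto the functions which are radial about the point $a$. The main result reads as follows.

\begin{theorem}\label{main}
Let $q\in(1,2)$. There are $\la_0,c,C>0$ such that, for $0<\la<\la_0$:
\begin{itemize}
\item[i)] system \eqref{SPS} has a ground state, and
$$-e^{C/\la}\leq c_\la\leq-c\la\,e^{\kappa/\la};$$
\item[ii)] every radial solution satisfies $|E_\la(u)|\leq C\la^{-3\gamma}$;
\item[iii)] no ground state is radial about any point. More precisely, every ground state satisfies $\|u\|_2^2\geq c\la^{\gamma+1}e^{\kappa/\la}$, whereas for all $a\in\R^3$ and $r>0$
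$$\big\|P_a|u|\big\|_2\leq C\la^{-\gamma},\qquad\int_{B(a,r)}u^2\leq C\la^{-\gamma}r.$$
\end{itemize}
Statements i) and iii) remain true if the energy is minimized only among the positive solutions, or only among the sign-changing solutions.
\end{theorem}

Thus a ground state is almost orthogonal to all radial functions. It extends over an exponentially large distance, and its mass in balls grows at most linearly, as for a curve.

The upper bound for $c_\la$ comes from a family of solutions made of concentric rings. We set
$$W(y):=(2-q)^{-\frac1{q-1}}Q\big(y/\sqrt{2-q}\,\big),\qquad y\in\R^2.$$

\begin{theorem}\label{rings}
Let $q\in(1,2)$, $k\geq1$ and $\sigma_1,\dots,\sigma_k\in\{-1,1\}$. For small $\la$, \eqref{SPS} has a solution $u_\la$, depending only on $x_1^2+x_2^2$ and $|x_3|$, with the following properties. There are radii $R_1>\dots>R_k$, all comparable to $e^{\kappa/\la}$, such that as $\la\to0$
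$$u_\la(R_i+y_1,0,y_2)\to\sigma_iW(y)\quad\mbox{in }L^2_{loc}(\R^2),\qquad E_\la(u_\la)=-(a_k+o(1))\,\la\,e^{\kappa/\la},$$
where $0<a_1<a_2<\dots$ depend only on $q$. The solution decays exponentially, uniformly in $\la$, with the distance from the circles $\{x_1^2+x_2^2=R_i^2,\ x_3=0\}$. It is positive if all $\sigma_i$ equal $1$.
\end{theorem}

The existence of ground states and the lower bound for $c_\la$ come from an a priori estimate. It requires no assumption on sign, symmetry or energy, and Theorem \ref{rings} shows that its exponential order is optimal.

\begin{theorem}\label{apriori}
Let $q\in(1,2)$. There is $C>0$ such that, if $0<\la\leq1$ and $u$ solves \eqref{SPS}, then for some $y\in\R^3$
$$|u(x)|\leq e^{C/\la}\exp\Big(-\tfrac12\big(|x-y|-e^{C/\la}\big)_+\Big)\qquad\mbox{for all }x\in\R^3.$$
\end{theorem}

Finally, $q=2$ is the exact threshold for symmetry at small coupling. This follows from a familiar perturbation argument (compare \cite{GPV}).

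\begin{proposition}\label{large}
Let $q\in[2,5)$. For small $\la$ the ground state exists, is unique up to sign and translations, and is radial about some point.
\end{proposition}

The mechanism behind Theorem \ref{rings} is that a thin ring of radius $R$ feels a potential of order $\la\log R$. Its energy per unit length vanishes when $\la\log R=\kappa$, and a slightly smaller ring is in equilibrium with negative energy. Toroidal equilibria of the same kind were discovered for the liquid drop equation by Ren and Wei \cite{RenWei,RenWei2}; see also \cite{dPMZ}. For Schr\"odinger-Poisson systems, concentration on circles selected by external potentials is obtained in \cite{BDM}. We use no finite dimensional reduction: we minimize under a movable obstacle and prove that the obstacle is not touched.

The proof of Theorem \ref{apriori} combines a virial identity, which says that separated charged clusters cannot be in equilibrium, with a process of growing and merging balls. The process is modelled on the construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier} for Ginzburg-Landau vortices.

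We stress that the symmetry of the ground states for $q\in(2,5)$ and \emph{arbitrary} $\la$ is not decided here. We also do not claim that the rings are themselves ground states. Minimizers with prescribed mass are a different object; for Slater's exponent they are radial when the mass is small \cite{GPV}.

\medskip

The paper is arranged as follows. Section \ref{prel} contains the notation and the bounds which are polynomial in $1/\la$. Theorems \ref{apriori} and \ref{rings} are proved in Sections \ref{secapriori} and \ref{secrings}. In Section \ref{secmain} we deduce Theorem \ref{main} and prove Proposition \ref{large}.

\section{Notations and preliminaries}\label{prel}

We write $B(a,r)$ for the open ball, $tB$ for the concentric ball with $t$ times the radius of $B$, and $\|\cdot\|_s$ for the $L^s$ norm. Unless otherwise stated, $q\in(1,2)$, $0<\la\leq1$, and $c,C$ are positive constants depending only on $q$ (and on $k$ in Section \ref{secrings}). The function
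$$Y(x):=\frac{e^{-|x|/\sqrt2}}{4\pi|x|}$$
is the fundamental solution of $-\Delta+\frac12$.

By standard elliptic theory, a solution $u\in H^1(\R^3)$ of \eqref{SPS} is of class $C^2$, both $u$ and $\nabla u$ decay exponentially, and $\phi$ is $C^2$ with bounded gradient. Given a nontrivial solution we set
$$V:=1+\la\phi,\qquad Z:=\{x:\ |u(x)|^{q-1}\geq\tfrac12V(x)\},\qquad m(A):=\int_Au^2.$$
At a positive maximum or a negative minimum of $u$ the equation gives
\begin{equation}\label{extrema}
|u|^{q-1}\geq V\geq1.
\end{equation}
So $Z$ is compact and nonempty. Comparisons between $u$ and $\phi$, as in the next lemma, go back to \cite{RuizJFA}.

\begin{lemma}\label{poly}
Let $u$ be a nontrivial solution. Then, for all $a\in\R^3$ and $r>0$:
\begin{itemize}
\item[i)] $|u|\leq Y*(|u|^q1_Z)\leq C\,Y*u^2$;
\item[ii)] $\|u\|_\infty+\|\phi\|_\infty\leq C\la^{-\gamma}$;
\item[iii)] $|E_\la(u)|\leq C\la^{-\gamma}\|u\|_2^2$;
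\item[iv)] $\|P_a|u|\|_2\leq C\la^{-\gamma}$ and $m(B(a,r))\leq C\la^{-\gamma}r$.
\end{itemize}
\end{lemma}

\begin{proof}
By Kato's inequality $-\Delta|u|+V|u|\leq|u|^q$, hence $-\Delta|u|+\frac12|u|\leq|u|^q1_Z$. On $Z$ we have $|u|\geq c$, and so $|u|^q\leq Cu^2$ because $q<2$. This gives i), and in particular $|u|\leq C\phi$.

Let $M:=\|u\|_\infty\geq1$. By \eqref{extrema}, $M^{q-1}\geq\la M/C$, that is $M\leq C\la^{-1/(2-q)}$. Moreover
$$-\Delta(|u|+\phi)\leq|u|\,(2M-\la\phi).$$
Therefore $|u|+\phi$ is subharmonic on the bounded open set where it exceeds $3M/\la$, and this set is empty. This is ii).

Testing the equation with $u$ we get $|E_\la(u)|\leq\int|u|^{q+1}\leq M\|u\|_2^2$, whence iii).

If $\delta=|z-a|>0$, the mean of $Y(\cdot-z)$ over $\partial B(a,r)$ is
$$\frac1{2r\delta}\int_{|r-\delta|}^{r+\delta}tY(t)\,dt\leq\frac{C}{r\delta}\,e^{-|r-\delta|/\sqrt2}.$$
Thus $\|P_aY(\cdot-z)\|_2\leq C/|z-a|$. By i) and Minkowski's inequality,
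$$\big\|P_a|u|\big\|_2\leq C\int\frac{u^2(z)}{|z-a|}\,dz\leq C\phi(a).$$
Since also $m(B(a,r))\leq4\pi r\phi(a)$, iv) follows from ii).
\end{proof}

\begin{lemma}\label{eps}
There is $\varepsilon=\varepsilon(q)>0$ with the following property. If $u$ is a solution, $\ell>0$ and $|u(x)|^{q-1}\geq\frac12\ell^{-2}$, then $m(B(x,\ell/3))\geq3\varepsilon\,\ell^{1-2\beta}$.
\end{lemma}

\begin{proof}
The function $v=\ell^{2/(q-1)}|u|(x+\ell\,\cdot)$ satisfies $-\Delta v\leq v^{q-1}v$ and $v(0)\geq c$. Moreover $\int_{B(0,1/3)}v^2=\ell^{2\beta-1}m(B(x,\ell/3))$. If this integral is at most $1$, the coefficient $v^{q-1}$ is bounded in $L^{2/(q-1)}(B(0,1/3))$, and $\frac2{q-1}>\frac32$. The local boundedness of subsolutions \cite[Theorem 4.1]{HanLin} then gives $v(0)\leq C\|v\|_{L^2(B(0,1/3))}$.
\end{proof}

We will also use the following classical facts (see \cite{Kwong} and \cite[Chapter 8]{Cazenave}).

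\begin{lemma}\label{classical}
\begin{itemize}
\item[i)] Let $1<q<3$, $\omega>0$ and $Q_\omega=\omega^{1/(q-1)}Q(\sqrt\omega\,\cdot)$. Among the functions $w\in H^1(\R^2)$ with $\int w^2=\omega^\beta\|Q\|_2^2$, the minimum of $\frac12\int|\nabla w|^2-\frac1{q+1}\int|w|^{q+1}$ equals $-\frac{3-q}4\,\omega\int w^2$. It is attained exactly at the translates of $\pm Q_\omega$. Moreover $Q_\omega+|\nabla Q_\omega|\leq C_\omega e^{-\sqrt\omega|y|}$.
\item[ii)] Let $1<q<5$ and let $U$ be the positive radial solution of $-\Delta U+U=U^q$ in $\R^3$. The nontrivial $H^1$ solutions of $-\Delta u+u=|u|^{q-1}u$ with least $H^1$ norm are the translates of $\pm U$. The kernel of $-\Delta+1-qU^{q-1}$ is spanned by $\partial_1U,\partial_2U,\partial_3U$.
\end{itemize}
\end{lemma}

\section{Proof of Theorem \ref{apriori}}\label{secapriori}

Fix a nontrivial solution $u$ and let $R:=\operatorname{diam}Z$. Our aim is to prove $R\leq e^{C/\la}$, so we may assume $R\geq200$.

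To a ball $B=B(c,r)$ we attach the potential generated by the charge far from it,
$$\theta(B):=\frac\la{4\pi}\int_{\R^3\setminus4B}\frac{u^2(z)}{r+|z-c|}\,dz.$$
It is immediate that
\begin{equation}\label{theta}
\begin{gathered}
B\subset B'\ \Longrightarrow\ \theta(B)\geq\theta(B'),\\
V(c)\geq1+\theta(B),\qquad V\geq\tfrac12(1+\theta(B))\ \mbox{ in }2B.
\end{gathered}
\end{equation}
All the balls below have radius less than $R/20$. Hence the closure of $4B$ does not contain $Z$, and $\theta(B)>0$. For $\theta=\theta(B)$ we define
\begin{equation}\label{param}
\ell:=(1+\theta)^{-1/2},\quad L:=L_0+40\log\Big(1+\frac1\theta\Big),\quad d:=L\ell,\quad m_0:=\varepsilon\,\ell^{1-2\beta}.
\end{equation}
Here $\varepsilon$ comes from Lemma \ref{eps}, and $L_0\geq3$ is an absolute constant chosen in the next proof. When $B$ is replaced by a larger ball, $\ell$ and $d$ do not decrease and $m_0$ does not increase.

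The first result says that $Z$ cannot be divided into clusters surrounded by almost empty shells.

\begin{proposition}\label{virial}
If $L_0$ is large enough, there is no finite family of balls $B_i=B(c_i,r_i)$, with parameters $\theta_i,\ell_i,L_i,d_i,m_{0,i}$, which covers $Z$ and satisfies:
\begin{itemize}
\item[(a)] $r_i\geq d_i$;
\item[(b)] the closures of the balls $B(c_i,r_i+d_i)$ are pairwise disjoint;
\item[(c)] $m\big(B(c_i,r_i+d_i)\setminus B_i\big)<m_{0,i}$;
\item[(d)] $m(B_i)\geq m_{0,i}\,r_i/d_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that such a family exists, and put $\mathcal E:=|\nabla u|^2+Vu^2$.

\smallskip\noindent
{\bf STEP 1} {\it For each $i$ there is $s_i\in(r_i,r_i+d_i)$ such that, with $S_i:=\partial B(c_i,s_i)$,}
\begin{equation}\label{sphere}
\int_{S_i}\mathcal E\leq Ce^{-L_i/20}\ell_i^{-3}m_{0,i}.
\end{equation}

We omit the index $i$. Let $\Sigma_j:=\{r+j\ell<|x-c|<r+d-j\ell\}$ and $F_j:=\int_{\Sigma_j}\mathcal E$. By (b), $\Sigma_0$ does not meet $Z$. By (a) and \eqref{theta}, $V\geq\frac12\ell^{-2}$ in $\Sigma_0$. Testing the equation with $\eta^2u$, where $\eta$ is Lipschitz and vanishes outside $\Sigma_0$, we obtain
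$$\int\eta^2\mathcal E\leq4\int|\nabla\eta|^2u^2.$$
With piecewise linear radial cutoffs this gives
$$F_{j+1}\leq4\ell^{-2}m(\Sigma_j\setminus\Sigma_{j+1})\leq8(F_j-F_{j+1}).$$
So $F_1\leq4\ell^{-2}m_0$ by (c), and $F_{j+1}\leq\frac89F_j$. If $j$ is the integer part of $(L-1)/2$, the shell $\Sigma_j$ has thickness at least $\ell$. Since $\frac12\log\frac98>\frac1{20}$, we find \eqref{sphere} on one of its spheres.

\smallskip\noindent
{\bf STEP 2} {\it A virial identity.}

The tensor
$$T:=\Big(\frac12\mathcal E-\frac{|u|^{q+1}}{q+1}\Big)\mathrm{Id}-\nabla u\otimes\nabla u$$
satisfies $\operatorname{div}T=\frac12u^2\nabla V$. Let $O$ be the complement of the closed balls $\bar B(c_i,s_i)$. Define $X(x):=c_i$ in $\bar B(c_i,s_i)$ and $X(x):=x$ in $O$. We multiply by $-X$ and integrate by parts separately in $O$ and in each ball. Symmetrizing the Coulomb term, we get
\begin{multline}\label{identity}
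\frac\la{16\pi}\iint u^2(x)u^2(z)\frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^3}\,dx\,dz\\
=\int_O\operatorname{tr}T+\sum_is_i\int_{S_i}\nu\cdot T\nu ,
\end{multline}
where $\nu$ is the unit normal.

We have $\operatorname{tr}T\leq\frac32\mathcal E$ and $\nu\cdot T\nu\leq\frac12\mathcal E$. Since $O\cap Z=\emptyset$, multiplying the equation by $u$ and integrating over $O$ gives
$$\frac12\int_O\mathcal E\leq\sum_i\int_{S_i}|u||\nabla u|\leq\sum_i\ell_i\int_{S_i}\mathcal E.$$
As $\ell_i\leq r_i$ and $s_i\leq2r_i$, the right-hand side of \eqref{identity} is at most
\begin{equation}\label{cost}
C\sum_ir_i\,\ell_i^{-3}m_{0,i}\,e^{-L_i/20}.
\end{equation}

\smallskip\noindent
{\bf STEP 3} {\it Conclusion.}

We use the identity
\begin{multline*}
2(X(x)-X(z))\cdot(x-z)\\
=\big(|z-X(x)|^2-|x-X(x)|^2\big)+\big(|x-X(z)|^2-|z-X(z)|^2\big).
\end{multline*}
The left-hand side vanishes if $x$ and $z$ lie in the same ball $\bar B(c_i,s_i)$. Otherwise both brackets are nonnegative. So the integrand on the left of \eqref{identity} is nonnegative.

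If $x\in B_i$ and $z\notin4B_i$, the first bracket is at least $|z-c_i|^2-r_i^2\geq\frac35(r_i+|z-c_i|)^2$, while $|x-z|\leq r_i+|z-c_i|$. By (d), the left-hand side of \eqref{identity} is therefore at least
\begin{equation}\label{gain}
\frac3{40}\sum_i\theta_i\,m(B_i)\geq\frac3{40}\sum_ir_i\,\ell_i^{-3}m_{0,i}\,\frac{\theta_i}{(1+\theta_i)L_i}.
\end{equation}
By \eqref{param},
$$L_ie^{-L_i/20}\leq40\,e^{-L_i/40}=40\,e^{-L_0/40}\frac{\theta_i}{1+\theta_i}.$$
The constant in \eqref{cost} is absolute. Hence \eqref{gain} exceeds \eqref{cost} when $L_0$ is large, a contradiction.
\end{proof}

From now on $L_0$ is fixed. We call a pair $(B,A)$ \emph{heavy} if $B$ is a ball of radius $r$, $A\subset B$ is measurable and, with the parameters of $B$,
\begin{equation}\label{heavy}
m(A)\geq m_0\max\Big\{3,\,1+\frac rd\Big\}.
\end{equation}

\begin{lemma}\label{chain}
There is $y\in Z$ with the following property: for every $t\in[1,R/100]$ there is a heavy pair whose ball contains $y$ and has radius in $[t/3,t]$.
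\end{lemma}

\begin{proof}
We construct finite families of heavy pairs $(B_i,A_i)$ in which the balls cover $Z$ and the sets $A_i$ are pairwise disjoint.

For $x\in Z$, the function $r\mapsto\ell(B(x,r))$ is continuous on $(0,1]$ with values in $[V(x)^{-1/2},1]$. So it has a fixed point $r_x$. Since $|u(x)|^{q-1}\geq\frac12V(x)\geq\frac12r_x^{-2}$, Lemma \ref{eps} shows that $(B(x,r_x),B(x,r_x/3))$ is heavy. By compactness and Vitali's covering lemma, finitely many of these pairs form a family as required.

As long as all radii are less than $R/100$, we apply the first of the following operations which is available.
\begin{enumerate}
\item If (a) fails for $B_i$, replace $B_i$ by $2B_i$ and keep $A_i$. The new pair is heavy because $1+2r_i/d_i<3$.
\item If (b) fails for $B_i$ and $B_j$, then $|c_i-c_j|\leq r_i+r_j+d_i+d_j$. So both balls lie in a ball $B$ of radius $r=r_i+r_j+\max\{d_i,d_j\}$. Replace the two pairs by $(B,A_i\cup A_j)$. With the parameters of $B$ we have
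$$m(A_i\cup A_j)\geq m_0\Big(2+\frac{r_i+r_j}d\Big)\geq m_0\Big(1+\frac rd\Big),$$
so the new pair is heavy.
\item If (c) fails for $B_i$, replace $B_i$ by $B(c_i,r_i+d_i)$ and add the shell $B(c_i,r_i+d_i)\setminus B_i$ to $A_i$. Since (b) holds, this shell is disjoint from all the $A_j$. The mass grows by at least $m_{0,i}$ and the radius by $d_i$, so the new pair is heavy.
\end{enumerate}
In each case we have used the monotonicity of the parameters.

Heavy pairs satisfy (d). By Proposition \ref{virial}, one of the operations is therefore always available. Operation (2) occurs finitely many times. Each of the other two increases a radius by at least the smallest initial radius, since $d\geq\ell$ and $\ell$ does not decrease. Hence after finitely many steps some ball has radius at least $R/100$, and we stop.

Operations (2) and (3) are applied only when (a) holds. So every new ball contains a ball of the previous family whose radius is at least one third of its own. Going backwards from the last ball, we obtain a nested chain of balls of heavy pairs with consecutive ratios of radii at most $3$. The chain ends with an initial ball $B(y,r_y)$, where $r_y\leq1$. This point $y$ has the required property.
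\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Take $y$ from Lemma \ref{chain} and set
$$\Omega(s):=\frac\la{4\pi}\int\frac{u^2(z)}{\max\{s,|z-y|\}}\,dz,\qquad
\Omega_e(s):=\frac\la{4\pi}\int_{|z-y|>s}\frac{u^2(z)}{|z-y|}\,dz.$$
Then
\begin{equation}\label{Omega}
-s\,\Omega'(s)=\frac{\la\,m(B(y,s))}{4\pi s}=\Omega(s)-\Omega_e(s).
\end{equation}
The function $H(\theta):=m_0/d=\varepsilon(1+\theta)^\beta/L(\theta)$ is increasing. Since $\beta>1$,
\begin{equation}\label{integrable}
\int_0^\infty\frac{d\theta}{H(\theta)}<\infty .
\end{equation}

Let $s\in[5,R/20]$, and let $B$ be the ball given by Lemma \ref{chain} for $t=s/5$. Then $4B\subset B(y,s)$ and $\theta(B)\geq\frac12\Omega_e(s)$. By \eqref{heavy}, $m(B(y,s))\geq\frac s{15}H(\frac12\Omega_e(s))$. Hence
\begin{equation}\label{ode}
-s\,\Omega'(s)\geq c\la\,H\big(\tfrac12\Omega_e(s)\big).
\end{equation}
If $\Omega_e\geq\Omega/2$ we use \eqref{ode}, and otherwise we use \eqref{Omega}. This gives
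$$-s\,\Omega'\geq\min\{\Omega/2,\ c\la H(\Omega/4)\}.$$
Integrating and using \eqref{integrable},
\begin{equation}\label{logR}
\log\frac R{100}\leq2\log\frac{\Omega(5)}{\Omega(R/20)}+\frac C\la .
\end{equation}

By Lemma \ref{poly}, $\Omega(5)\leq C\la^{-\gamma}$. There is $z\in Z$ with $R/2\leq|z-y|\leq R$, and $m(B(z,1))\geq3\varepsilon$ by Lemma \ref{eps}. Thus $\Omega_e(R/20)\geq c\la/R$. By \eqref{Omega} and \eqref{ode},
$$\Omega(R/20)\geq\frac{c\la}{\log(R/\la)}.$$
Now \eqref{logR} yields $\log(R/\la)\leq C/\la+2\log\log(R/\la)$, and so $R\leq e^{C/\la}$.

Finally, Lemma \ref{poly} gives $|u|\leq C\la^{-q\gamma}\,Y*1_Z$ with $Z\subset\bar B(y,R)$, and $\int_{|z|\geq t}Y\leq Ce^{-t/2}$. The theorem follows. When $R<200$ the same last step applies with any $y\in Z$.
\end{proof}

\section{Proof of Theorem \ref{rings}}\label{secrings}

We put $\Lambda:=e^{\kappa/\la}$ and $\mu:=\int_{\R^2}W^2$. The cross-section of a ring is governed by the functional
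$$J(w):=\frac12\int_{\R^2}(|\nabla w|^2+w^2)+\frac\kappa{8\pi}\Big(\int_{\R^2}w^2\Big)^2-\frac1{q+1}\int_{\R^2}|w|^{q+1}.$$

\begin{lemma}\label{planar}
$J\geq0$ on $H^1(\R^2)$, and $J$ vanishes exactly at $0$ and at the translates of $\pm W$.
\end{lemma}

\begin{proof}
Let $w\neq0$, and write $\int w^2=\omega^\beta\|Q\|_2^2$ with $\omega=t/(2-q)$. By Lemma \ref{classical} and \eqref{constants},
$$J(w)\geq\frac14\Big(2+\frac\kappa{2\pi}\int w^2-(3-q)\omega\Big)\int w^2
=\frac{q-1}{4(2-q)}\big(t^\beta-\beta t+\beta-1\big)\int w^2 .$$
Since $\beta>1$, the last bracket is positive except at $t=1$. As $W=Q_{1/(2-q)}$, the conclusion follows from the equality case in Lemma \ref{classical}.
\end{proof}

The radii are governed by the function
$$F_k(\tau):=\sum_{i=1}^k\tau_i(\log\tau_i+b)+\sum_{i\neq j}g(\tau_i,\tau_j),$$
defined on $\mathcal O_k:=\{\tau\in\R^k:\ \tau_1>\dots>\tau_k>0\}$, where
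$$b:=\frac1{\mu^2}\iint W^2(y)W^2(y')\log\frac8{|y-y'|}\,dy\,dy',\qquad
g(s,t):=\frac{st}2\int_0^{2\pi}\frac{d\vartheta}{|s-te^{\mathrm i\vartheta}|}.$$
Let $\alpha_k:=\inf F_k$ and $\alpha_0:=F_0:=0$.

\begin{lemma}\label{reduced}
For $k\geq1$ we have $\alpha_k<\alpha_{k-1}$, and the minimizers of $F_k$ form a nonempty compact subset of $\mathcal O_k$.
\end{lemma}

\begin{proof}
The function $g$ is positive and symmetric. It tends to $+\infty$ as $(s,t)$ approaches a point $(s_0,s_0)$ with $s_0>0$, and $g(s,t)\leq2\pi t$ for $t\leq s/2$.

We argue by induction on $k$. Adding a small component $t$ to a minimizer of $F_{k-1}$ changes the value by $t\log t+O(t)<0$. So $\alpha_k<\alpha_{k-1}$. A minimizing sequence for $F_k$ is bounded. Its last component stays away from $0$, since otherwise $\alpha_k\geq\alpha_{k-1}$. Its components then stay away from each other, since $g$ blows up.
\end{proof}

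Fix a compact set $\mathcal T\subset\mathcal O_k$ containing all the minimizers in its interior. A function is called \emph{symmetric} if it depends only on $r=(x_1^2+x_2^2)^{1/2}$ and $|x_3|$. For $\tau\in\mathcal T$, let $\Gamma_i$ be the circle $\{r=\tau_i\Lambda,\ x_3=0\}$, and let $\delta_\tau(x)$ be the distance from $x$ to $\bigcup_i\Gamma_i$. Near $\Gamma_i$ we use the coordinates $y=(r-\tau_i\Lambda,x_3)$. For small $\la$ the $k$ \emph{tubes} $\{|y|\leq\sqrt\Lambda\}$ are disjoint and do not meet the axis, and $\delta_\tau=|y|$ on each of them.

\begin{lemma}\label{expansion}
Let $A>0$ and $\tau\in\mathcal T$. Let $v$ be symmetric, supported in the tubes, and equal to $w_i(y)$ in the $i$-th tube, with $\|w_i\|_{H^1(\R^2)}\leq A$ and $|w_i|\leq Ae^{-|y|/4}$. Then, uniformly as $\la\to0$,
$$E_\la(v)=2\pi\Lambda\sum_i\tau_iJ(w_i)+\frac{\la\Lambda}4\big(\mathcal Q(\tau,w)+o(1)\big),$$
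where
\begin{align*}
\mathcal Q(\tau,w):={}&\sum_i\tau_i\iint w_i^2(y)w_i^2(y')\log\frac{8\tau_i}{|y-y'|}\,dy\,dy'\\
&+\sum_{i\neq j}g(\tau_i,\tau_j)\int w_i^2\int w_j^2 .
\end{align*}
\end{lemma}

\begin{proof}
In the $i$-th tube $r=\tau_i\Lambda(1+O(\Lambda^{-1/2}))$. Hence the local terms of $E_\la(v)$ equal $2\pi\tau_i\Lambda$ times the corresponding planar integrals, summed over $i$, up to an error $O(\Lambda^{1/2})=o(\la\Lambda)$.

In cylindrical coordinates, with $\rho^2=(r-r')^2+(x_3-x_3')^2$,
$$\int\phi_vv^2=\iint G\,v^2(r,x_3)\,v^2(r',x_3')\,dr\,dx_3\,dr'\,dx_3',$$
$$G:=\frac{rr'}2\int_0^{2\pi}\frac{d\vartheta}{\sqrt{\rho^2+4rr'\sin^2(\vartheta/2)}}.$$
If the two points lie in different tubes, then $G=\Lambda(g(\tau_i,\tau_j)+o(1))$. If both lie in the $i$-th tube, then $\rho=|y-y'|$ and $\rho/\sqrt{rr'}=O(\Lambda^{-1/2})$. The classical asymptotics of the complete elliptic integral gives
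\begin{align*}
G&=\sqrt{rr'}\Big(\log\frac{8\sqrt{rr'}}\rho+o(1)\Big)\\
&=\tau_i\Lambda\big(1+O(\Lambda^{-1/2})\big)\Big(\frac\kappa\la+\log\frac{8\tau_i}{|y-y'|}+o(1)\Big).
\end{align*}
After multiplication by $\la/4$, the term $\kappa/\la$ produces the quartic term of $2\pi\Lambda\tau_iJ(w_i)$. The other terms produce $\mathcal Q$ and the stated error.
\end{proof}

The obstacle is built from
$$h_\tau(x):=\sum_i\int_{\Gamma_i}e^{-|x-z|/2}\,d\mathcal H^1(z).$$
A ball of radius $t$ contains a length at most $2\pi t$ of each circle. Therefore, for small $\la$,
\begin{equation}\label{hbounds}
c\,e^{-\delta_\tau/2}\leq h_\tau\leq Ce^{-\delta_\tau/4}.
\end{equation}
We will also need the implication
\begin{equation}\label{conv}
0\leq f\leq A\,1_{\{\delta_\tau\leq A\}}\quad\Longrightarrow\quad Y*f\leq C(A)\,h_\tau .
\end{equation}
To see it, note that $f\leq A\sum_i\int_{\Gamma_i}1_{B(z,A+2)}\,d\mathcal H^1(z)$ and $Y*1_{B(0,A+2)}\leq C(A)e^{-|x|/2}$.

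Let $\chi$ be a smooth radial cutoff on $\R^2$ with $0\leq\chi\leq1$ and $|\nabla\chi|\leq1$, equal to $1$ for $|y|\leq\frac12\sqrt\Lambda$ and supported in $\{|y|\leq\sqrt\Lambda\}$. The \emph{sections} of a symmetric function $u$ relative to $\tau$ are
$$w_i(y):=\chi(y)\,u(\tau_i\Lambda+y_1,0,y_2).$$
Given $K>0$, let $\mathcal K$ be the set of pairs $(\tau,u)$ with $\tau\in\mathcal T$ and $u\in H^1(\R^3)$ symmetric, such that
\begin{equation}\label{constraints}
|u|\leq Kh_\tau,\qquad\sigma_i\int_{\R^2}w_i\geq0\quad(i=1,\dots,k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{rings}]
The constant $K$ will be fixed in Step 3, independently of $\la$. The symbols $o(1)$ and $O(\la)$, and the smallness required of $\la$, may depend on $K$.

\smallskip\noindent
{\bf STEP 1} {\it If $K\geq K_0(q,k)$, then $E_\la$ has a minimizer $(\tau,u)$ in $\mathcal K$, and}
\begin{equation}\label{upper}
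E_\la(u)\leq\tfrac14\big(\mu^2\alpha_k+o(1)\big)\la\Lambda<0.
\end{equation}

Take a minimizer $\bar\tau$ of $F_k$, and consider the function equal to $\sigma_i\chi W$ in the $i$-th tube and to $0$ elsewhere. By \eqref{hbounds} and the decay of $W$, it is admissible when $K$ is larger than some $K_0$. Since $J(\chi W)=o(\la)$, Lemma \ref{expansion} shows that its energy is $\frac14(\mu^2F_k(\bar\tau)+o(1))\la\Lambda$.

For fixed $\la$, all admissible functions are dominated by one bounded, exponentially decaying function. So a minimizing sequence is bounded in $H^1$. By dominated convergence and weak lower semicontinuity, a subsequence converges to a minimizer. If all $\sigma_i$ equal $1$, we may take $u\geq0$ by passing to $|u|$.

\smallskip\noindent
{\bf STEP 2} {\it Every sequence $\la\to0$ has a subsequence along which $\tau$ tends to a minimizer of $F_k$ and $w_i\to\sigma_iW(\cdot-(\xi_i,0))$ in $L^1\cap L^2(\R^2)$, for some $\xi_i\in\R$. Moreover}
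\begin{equation}\label{energy}
E_\la(u)=\tfrac14\big(\mu^2\alpha_k+o(1)\big)\la\Lambda .
\end{equation}

Since $E_\la(u)<0$, we have $\|u\|_{H^1}^2\leq\int|u|^{q+1}\leq C(K)\Lambda$. Hence the sections are bounded in $H^1(\R^2)$, and $|w_i|\leq CKe^{-|y|/4}$.

Let $v$ be equal to $w_i$ in the $i$-th tube and to $0$ elsewhere. On the set $\{\delta_\tau\geq\frac12\sqrt\Lambda\}$, the $L^2$ and $L^{q+1}$ norms of $u$ are smaller than any negative power of $\Lambda$. Since also $|v|\leq|u|$, we get $E_\la(v)\leq E_\la(u)+o(1)$. Lemma \ref{expansion} and \eqref{upper} give
\begin{equation}\label{sandwich}
\frac{8\pi}\la\sum_i\tau_iJ(w_i)+\mathcal Q(\tau,w)\leq\frac{4E_\la(u)}{\la\Lambda}+o(1)\leq\mu^2\alpha_k+o(1).
\end{equation}
Since $\mathcal Q(\tau,w)$ is bounded and $J\geq0$, it follows that $J(w_i)=O(\la)$.

Along a subsequence, $\tau\to\tau^0$ and $w_i\to w_i^0$ weakly in $H^1$, almost everywhere, and strongly in every $L^s$ with $1\leq s<\infty$. Thus $J(w_i^0)\leq0$. By Lemma \ref{planar}, $w^0_i$ is either $0$ or a translate of $\pm W$.

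Let $j$ be the number of nonzero limits. Then $\mathcal Q(\tau,w)$ converges to $\mu^2F_j$, evaluated at the corresponding components of $\tau^0$. By \eqref{sandwich} and Lemma \ref{reduced}, $j=k$ and $\tau^0$ minimizes $F_k$. Then \eqref{sandwich} also gives \eqref{energy}. The signs are determined by \eqref{constraints}. The centers lie on the first axis because the sections are even in $y_2$.

\smallskip\noindent
{\bf STEP 3} {\it After the circles are recentered, the obstacle is not touched.}

By Step 2, the integral constraints in \eqref{constraints} are strict for small $\la$. Let $\varphi\in C_c^\infty(\R^3)$ be symmetric and nonnegative, and let $\eta>0$. For small $t>0$ the function $u-t\varphi u/\sqrt{u^2+\eta^2}$ is admissible. Hence
$$E_\la'(u)\big[\varphi u/\sqrt{u^2+\eta^2}\,\big]\leq0.$$
We discard the nonnegative term containing $\varphi|\nabla u|^2$ and the Coulomb term, and let $\eta\to0$. Averaging over the symmetry group removes the restriction that $\varphi$ be symmetric. We obtain $-\Delta|u|+|u|\leq|u|^q$ in $\R^3$, and therefore
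\begin{equation}\label{sub}
|u|\leq Y*f(|u|),\qquad f(t):=\big(t^q-\tfrac t2\big)_+ .
\end{equation}
The function $f$ is locally Lipschitz and vanishes near $0$.

Define
$$\tau_i':=\tau_i+\frac1\Lambda\,\frac{\int y_1w_i^2}{\int w_i^2}.$$
By Step 2, $\tau'\in\mathcal T$ for small $\la$, and the sections of $u$ relative to $\tau'$ converge to $\sigma_iW$ in $L^1\cap L^2$. Regard the radial function $W$ as a function of $|y|$, and let $v_0(x):=W(\delta_{\tau'}(x))$. Both $u$ and $v_0$ are uniformly small far from the circles, so
$$\sup_{x\in\R^3}\big\||u|-v_0\big\|_{L^2(B(x,1))}\to0 .$$
Since $Y\in L^2$ decays exponentially and $|u|\leq CK$, it follows that
$$\|Y*f(|u|)-Y*f(v_0)\|_\infty\to0.$$
Now \eqref{conv} applies to $f(v_0)$ with $A$ depending only on $q$. By \eqref{sub},
$$|u|\leq Ch_{\tau'}+o(1)\quad\mbox{uniformly in }\R^3,$$
with $C$ independent of $K$. By \eqref{hbounds}, for small $\la$ the function $f(|u|)$ then satisfies the hypothesis of \eqref{conv} with $A$ \emph{independent of $K$}. A second use of \eqref{sub} gives
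\begin{equation}\label{inside}
|u|\leq K_1h_{\tau'},\qquad K_1=K_1(q,k).
\end{equation}
We fix $K>\max\{K_0,K_1\}$.

\smallskip\noindent
{\bf STEP 4} {\it Conclusion.}

The pair $(\tau',u)$ is also a minimizer in $\mathcal K$, and it satisfies all the inequalities in \eqref{constraints} strictly. So $(\tau',u+t\varphi)\in\mathcal K$ for every symmetric $\varphi\in C_c^\infty(\R^3)$ and all small $|t|$. Hence $E'_\la(u)[\varphi]=0$. By averaging, the same holds for all $\varphi\in C_c^\infty(\R^3)$, and $u$ solves \eqref{SPS}.

The assertions of the theorem, with $R_i=\tau_i'\Lambda$ and $a_k=-\mu^2\alpha_k/4$, follow from \eqref{energy}, \eqref{inside} and \eqref{hbounds}. If $u\geq0$, then $u>0$ by the strong maximum principle.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{large}}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal S$ be one of the three sets of nontrivial, positive, or sign-changing solutions. We apply Theorem \ref{rings} with $k=1$ and $\sigma_1=1$ in the first two cases, and with $k=2$ and $\sigma=(1,-1)$ in the third. For small $\la$ it gives
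$$\inf_{\mathcal S}E_\la\leq-c\la\,e^{\kappa/\la}.$$
By Theorem \ref{apriori}, every solution has $\|u\|_2\leq e^{C/\la}$. So $\inf_{\mathcal S}E_\la\geq-e^{C/\la}$ by Lemma \ref{poly} iii), after enlarging $C$.

Fix $\la$ and let $(u_n)\subset\mathcal S$ be a minimizing sequence. After translations, Theorem \ref{apriori} and Lemma \ref{poly} ii) give
$$|u_n|+|\Delta u_n|\leq C(\la)e^{-|x|/2}.$$
Hence a subsequence converges, uniformly and in $H^1(\R^3)$, to a solution $u$. By \eqref{extrema} we have $\|u_n\|_\infty\geq1$, so $u\neq0$. If the $u_n$ change sign, then $\max u_n\geq1$ and $\min u_n\leq-1$, so $u$ changes sign. If they are positive, so is $u$ by the strong maximum principle. Thus $u\in\mathcal S$, the infimum is attained, and i) is proved in all three cases.

If a solution $u$ is radial about $a$, then $|u|=P_a|u|$, so $\|u\|_2\leq C\la^{-\gamma}$ by Lemma \ref{poly} iv). Lemma \ref{poly} iii) then gives ii).

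Finally, if $u$ minimizes the energy in $\mathcal S$, then Lemma \ref{poly} iii) gives
$$\|u\|_2^2\geq c\la^\gamma|E_\la(u)|\geq c\la^{\gamma+1}e^{\kappa/\la}.$$
Together with Lemma \ref{poly} iv), this proves iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Let $q\in[2,5)$. By Lemma \ref{classical} ii) and the implicit function theorem in the space of radial functions, for small $\la$ there are radial solutions $U_\la$ with $U_\la\to U$ in $H^1$. Let $\la_n\to0$, and let $u_n$ be nontrivial solutions with $E_{\la_n}(u_n)\leq E_{\la_n}(U_{\la_n})$. It is enough to show that, along a subsequence, $u_n$ is a translate of $\pm U_{\la_n}$.

Every solution satisfies the Nehari identity $E_\la'(u)[u]=0$ and the Pohozaev identity \cite{DapMug}
$$\frac12\int|\nabla u|^2+\frac32\int u^2+\frac{5\la}4\int\phi u^2=\frac3{q+1}\int|u|^{q+1}.$$
Together they give
$$(5q-7)E_\la(u)=2(q-2)\int|\nabla u|^2+(q-1)\int u^2 .$$
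So $(u_n)$ is bounded in $H^1$. For $q=2$ we use here also $\|\nabla u\|_2^2\leq\|u\|_3^3\leq C\|\nabla u\|_2^{3/2}\|u\|_2^{3/2}$.

By the Nehari identity and Sobolev's inequality, $\|u_n\|_{q+1}\geq c$. By Lions' vanishing lemma, after translations a subsequence converges weakly to a nontrivial solution $u_0$ of $-\Delta u+u=|u|^{q-1}u$. Since
$$E_{\la_n}(u_n)=\Big(\frac12-\frac1{q+1}\Big)\|u_n\|_{H^1}^2+o(1),$$
we have $\|u_0\|_{H^1}\leq\limsup\|u_n\|_{H^1}\leq\|U\|_{H^1}$. By Lemma \ref{classical} ii), after a change of sign and a translation, $u_n\to U$ strongly in $H^1$.

Let $N$ be the span of $\partial_1U,\partial_2U,\partial_3U$. After further small translations, $U$ is the translate of $U$ closest to $u_n$ in $H^1$, so that $u_n-U\in N^\perp$. Also $U_{\la_n}-U\in N^\perp$, by symmetry. Consider the map which sends $z\in N^\perp$ to the projection of $\nabla E_\la(U+z)$ onto $N^\perp$. Its derivative at $z=0$, $\la=0$ is invertible. The uniqueness part of the implicit function theorem gives $u_n=U_{\la_n}$ for large $n$.
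\end{proof}

\end{document}
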